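\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\ird}[1]{\int_{\R^d}#1\,dx}
\newcommand{\irdmu}[1]{\int_{\R^d}#1\,d\mu_d}
\DeclareMathOperator{\dv}{div}

\title{An isoperimetric proof of the Euclidean Onofri inequality\\
in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the optimal Euclidean Onofri inequality of del Pino
and Dolbeault in every dimension $d\ge2$. It consists in differentiating the
mean of an exponential over superlevel sets. The isoperimetric inequality then
reduces the problem to maximizing the polynomial $\xi^{d-1}(1-\xi)$ over
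$\xi\ge0$. No interpolation inequality, transport map or variational problem
is needed.
\end{abstract}

\noindent\emph{Keywords:} Onofri inequality; isoperimetric inequality; level
sets; optimal constants

\smallskip\noindent
\emph{Mathematics Subject Classification (2020):} 26D10; 46E35

\section{Introduction and main result}

In stereographic coordinates, the inequality proved by E.~Onofri \cite{On} on
the sphere $\Sp^2$ reads
\begin{equation}\label{plane}
\log\left(\int_{\R^2}e^u\,d\mu_2\right)-\int_{\R^2}u\,d\mu_2
\le\frac1{16\,\pi}\int_{\R^2}|\nabla u|^2\,dx\,,
\qquad d\mu_2=\frac{dx}{\pi\,(1+|x|^2)^2}\,.
\end{equation}
It sharpens an estimate of J.~Moser \cite{Mo}, and its many proofs are
surveyed in \cite{DEJ}. M.~del Pino and J.~Dolbeault \cite{DD} found the
counterpart of \eqref{plane} in any dimension. This note gives an elementary
proof of their theorem.

\medskip
Throughout, $d\ge2$, $q:=\frac d{d-1}$, $B_R$ is the open ball of radius $R$
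centered at the origin of $\R^d$, and $\omega:=|B_1|$. The result involves the
probability measure
\[
d\mu_d:=\frac1\omega\,e^{U}\,dx\,,\qquad U(x):=-\,d\,\log\big(1+|x|^q\big)\,,
\]
the functions
\[
\mathsf R_d(X,Y):=|X+Y|^d-|X|^d-d\,|X|^{d-2}\,X\cdot Y\,,\qquad
\mathsf H_d(x,p):=\mathsf R_d\left(-\frac{d\,|x|^{q-2}\,x}{1+|x|^q},
\frac pq\right),
\]
and, for non-constant $u$, the quotient
\[
\mathcal Q_d[u]:=\frac{\ird{\mathsf H_d(x,\nabla u)}}
{\log\left(\irdmu{e^u}\right)-\irdmu u}\,.
\]

\begin{theorem}[del Pino and Dolbeault]\label{main}
Every $u\in C_c^\infty(\R^d)$ satisfies
\begin{equation}\label{onofri}
\log\left(\irdmu{e^u}\right)-\irdmu u
\le\alpha_d\ird{\mathsf H_d(x,\nabla u)}\,,\qquad
\alpha_d:=\frac{d^{1-d}\,\Gamma(d/2)}{2\,(d-1)\,\pi^{d/2}}\,,
\end{equation}
and $\alpha_d$ cannot be replaced by a smaller constant. Moreover, if
$\mathsf e$ is a unit vector and
\begin{equation}\label{v}
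v(x):=-\,d\,\frac{|x|^{q-2}\,x\cdot\mathsf e}{1+|x|^q}\,,
\end{equation}
then $\lim_{\varepsilon\to0}\mathcal Q_d[\varepsilon\,v]=1/\alpha_d$.
\end{theorem}

The first argument of $\mathsf R_d$ in the definition of $\mathsf H_d$ is
$\nabla U/q$. Since $\mathsf R_d$ is homogeneous of degree $d$ and
$1/\alpha_d=(d-1)\,d^d\,\omega$, we have
\begin{equation}\label{kappa}
\alpha_d\,\mathsf H_d(x,p)=\frac1\kappa\,\mathsf R_d(\nabla U,p)
\quad\mbox{with}\quad\kappa:=d^{d+1}\,q^{d-1}\,\omega\,.
\end{equation}

\begin{example}
For $d=2$ one has $\mathsf R_2(X,Y)=|Y|^2$ and $\kappa=16\,\pi$, so that
\eqref{onofri} is \eqref{plane}.
\end{example}

We know of three earlier routes to \eqref{onofri} in general dimension. In
\cite{DD} it is a limit of optimal Gagliardo--Nirenberg inequalities, whose
extremals have to be identified first; see \cite{LL} for weighted versions.
M.~Agueh, S.~Boroushaki and N.~Ghoussoub \cite{ABG} use Brenier's map and the
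Monge--Amp\`ere equation on balls. N.~Borgia, S.~Cingolani and G.~Mancini
\cite{BCM} show that \eqref{onofri} is equivalent to a sharp inequality on the
ball, which they quote from L.~Carleson and S.-Y.~A.~Chang \cite{CC}. For
$d=2$, the passage from balls to \eqref{plane} had been carried out by J.~Li
and M.~Zhu \cite{LZ1} and by S.~Li and M.~Zhu \cite{LZ2}.

The third route is the closest to ours. Its difficulty lies in the inequality
on the ball. To prove it, one symmetrizes, shows by a preliminary estimate and
compactness that a constrained minimizer exists, and then integrates its
Euler--Lagrange equation; see \cite[Sections 2--4]{LZ2}. We replace all of
these steps by one differentiation along the level sets of the given function.
Apart from standard real analysis, the only result that we use without proof
is the classical isoperimetric inequality, in its functional form
\cite{FF,Ma}.

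\begin{theorem}[Isoperimetric inequality]\label{iso}
If $f$ is Lipschitz on $\R^d$ and has compact support, then
\[
d\,\omega^{1/d}\left(\ird{|f|^q}\right)^{1/q}\le\ird{|\nabla f|}\,.
\]
\end{theorem}

From it we shall derive the following local estimate, where
\[
\Phi(\ell):=\int_0^\ell\big(1-e^{-s}\big)^{d-1}\,ds\,,\qquad\ell\ge0\,.
\]

\begin{lemma}\label{local}
Let $w\ge0$ be Lipschitz on $\R^d$, compactly supported and not identically
zero. Then
\[
\kappa\,\Phi\left(\log\frac1{|\{w>0\}|}\int_{\{w>0\}}e^w\,dx\right)
\le\ird{|\nabla w|^d}\,.
\]
\end{lemma}

The function $\Phi$ is chosen so that equality holds for the truncations
$(U+c)_+$, $c>0$. Inequality \eqref{onofri} follows by comparing $(U+u+c)_+$
with $(U+c)_+$ as $c\to+\infty$.

\medskip
The statement of Lemma~\ref{local} is not new: on balls it is the sharp local
inequality of \cite{LZ1,LZ2}, which goes back to \cite{CC}. The comparison just
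described is the $d$-dimensional form of the one in \cite[Section~4]{LZ2}. Our
contribution is the direct proof of the lemma. Step (i) of that proof is a
standard estimate from rearrangement theory, see \cite{Ta}. Level-set integrals
of $e^w$ are also a familiar tool when $w$ solves the Liouville equation, as in
W.~Ding's lemma in \cite{CL}; here $w$ solves no equation. For the optimality
of $\alpha_d$ we keep the idea of \cite{DD} that $v$ comes from translations,
and apply it directly to the equation satisfied by $U$.

\section{Proof of Theorem~\ref{main}}

\begin{proof}[Proof of Lemma~\ref{local}]
For $0\le t<M:=\max w$, set
\[
V(t):=|\{w>t\}|\,,\qquad E(t):=\int_{\{w>t\}}|\nabla w|^d\,dx\,,\qquad
L(t):=\log\left(\frac1{V(t)}\int_{\{w>t\}}e^{w-t}\,dx\right).
\]
Then $V(t)>0$ and $0<L(t)\le M-t$. We have to show that
$\kappa\,\Phi(L(0))\le E(0)$. The functions $V$ and $E$ are nonincreasing, so
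both are differentiable at almost every $t\in(0,M)$. In (i) and (ii) we fix
such a point and write $z:=-V'(t)/V(t)\ge0$.

\medskip\noindent
(i) Apply Theorem~\ref{iso} to $f=\min\{(w-t)_+,h\}$, with $0<h<M-t$, and then
H\"older's inequality:
\[
d\,\omega^{1/d}\,h\,V(t+h)^{1/q}\le\int_{\{t<w\le t+h\}}|\nabla w|\,dx
\le\big(E(t)-E(t+h)\big)^{1/d}\,\big(V(t)-V(t+h)\big)^{1/q}.
\]
Divide by $h$, let $h\to0$ and take the $d$-th power. This gives
\begin{equation}\label{energy}
d^d\,\omega\le-\,z^{d-1}\,E'(t)\,,
\end{equation}
and in particular $z>0$.

\medskip\noindent
(ii) By Fubini's theorem,
\[
V(t)\,\big(e^{L(t)}-1\big)=\int_t^Me^{s-t}\,V(s)\,ds\,.
\]
Since $V$ is continuous at our point $t$, the right hand side is differentiable
there, with derivative $-V-V(e^L-1)=-Ve^L$. Hence $L$ is differentiable at $t$
and $V'\,(e^L-1)+Ve^L\,L'=-Ve^L$, that is,
\[
-L'=1-\xi\quad\mbox{with}\quad\xi:=z\,\big(1-e^{-L}\big)\,.
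\]
On $[0,\infty)$, the polynomial $\xi^{d-1}(1-\xi)$ is largest at $\xi=1/q$.
Therefore
\[
-\,z^{d-1}\,(\Phi\circ L)'(t)=\xi^{d-1}\,(1-\xi)\le\frac1{d\,q^{d-1}}
=\frac{d^d\,\omega}\kappa\,.
\]
Comparing with \eqref{energy}, we obtain
\begin{equation}\label{key}
-\,\kappa\,(\Phi\circ L)'\le-\,E'\quad\mbox{a.e. in }(0,M)\,.
\end{equation}

\medskip\noindent
(iii) It remains to integrate \eqref{key}. The functions involved need not be
absolutely continuous, but monotonicity is enough. The quantity $t+L(t)$ is the
logarithm of the mean of $e^w$ over $\{w>t\}$. It is nondecreasing, because
raising $t$ removes the smallest values of $e^w$. As $0\le\Phi'\le1$, for $s<t$
we get
\[
\Phi(L(s))\le\Phi\big(L(t)+t-s\big)\le\Phi(L(t))+t-s\,,
\]
so $t+\Phi(L(t))$ is nondecreasing as well. Any nondecreasing function $G$
satisfies $\int_0^bG'\,dt\le G(b)-G(0)$. Using this for $t+\Phi(L(t))$ and for
$-E$, we find for $0<b<M$ that
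\[
\kappa\,\Phi(L(0))-\kappa\,\Phi(L(b))\le-\,\kappa\int_0^b(\Phi\circ L)'\,dt
\le-\int_0^bE'\,dt\le E(0)\,.
\]
Since $L(b)\to0$ as $b\to M$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Inequality~\eqref{onofri}]
We need two identities for $U$. With $r=|x|$ we have
$|\nabla U|=d\,q\,r^{q-1}/(1+r^q)$. As $(q-1)(d-1)=1$, the vector field
\[
J:=d\,|\nabla U|^{d-2}\,\nabla U=-\,d^d\,q^{d-1}\,\frac x{(1+r^q)^{d-1}}
\]
is of class $C^1$ on $\R^d$, and
\begin{equation}\label{liouville}
-\dv J=\frac{d^{d+1}\,q^{d-1}}{(1+r^q)^d}=\frac\kappa\omega\,e^U\,.
\end{equation}
Next, let $R>0$ and $\ell:=\log(1+R^q)$. The substitution $s=\log(1+r^q)$ gives
\begin{equation}\label{bubble}
\int_{B_R}|\nabla U|^d\,dx
=\kappa\int_0^R\left(\frac{r^q}{1+r^q}\right)^{d-1}
\frac{q\,r^{q-1}}{1+r^q}\,dr=\kappa\,\Phi(\ell)\,.
\end{equation}

Now let $u\in C_c^\infty(\R^d)$ and $w:=(U+u+d\,\ell)_+$. Take $R$ so large
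that the support of $u$ lies in $B_R$ and $w>0$ on this support. Then
$\{w>0\}=B_R$, and
\[
\log\left(\frac1{|B_R|}\int_{B_R}e^w\,dx\right)=\ell+\delta_R
\quad\mbox{with}\quad
\delta_R:=\log\left(\big(1+R^{-q}\big)^{d-1}\int_{B_R}e^u\,d\mu_d\right).
\]
By \eqref{liouville}, $\ird{J\cdot\nabla u}=\kappa\irdmu u$. The definition of
$\mathsf R_d$, Lemma~\ref{local} and \eqref{bubble} therefore yield
\[
\frac1\kappa\ird{\mathsf R_d(\nabla U,\nabla u)}+\irdmu u
=\frac1\kappa\int_{B_R}\big(|\nabla w|^d-|\nabla U|^d\big)\,dx
\ge\Phi(\ell+\delta_R)-\Phi(\ell)\,.
\]
Let $R\to+\infty$. Then $\ell\to+\infty$ and $\delta_R\to\log\irdmu{e^u}$.
Since $\Phi'(s)\to1$ as $s\to+\infty$, the right hand side also tends to
$\log\irdmu{e^u}$. By \eqref{kappa}, this is \eqref{onofri}.
\end{proof}

\begin{proof}[Proof of the optimality statements]
Below, $C$ denotes constants independent of $x$, $\varepsilon$ and $k$. Write
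$g:=|\nabla U|$, and note that $g^d$ is $O(r^q)$ at the origin and $O(r^{-d})$
at infinity. The function \eqref{v} is $v=\mathsf e\cdot\nabla U/q$. It is odd,
bounded and smooth away from the origin, with $|v|\le g$ and
$|\nabla v|\le C\,g/r$.

Let $A(x)$ be the Hessian matrix of $X\mapsto|X|^d$ at $X=\nabla U(x)$. By the
chain rule, $\partial_{\mathsf e}J=q\,A\,\nabla v$. Differentiating
\eqref{liouville} in the direction $\mathsf e$ thus gives
\[
-\dv(A\,\nabla v)=\frac\kappa\omega\,e^U\,v\quad\mbox{in }\R^d\setminus\{0\}\,.
\]
Multiply by $v$ and integrate by parts on an annulus. Since
$|v\,A\,\nabla v|\le C\,g^d/r$, the boundary term on $\partial B_r$ is
$O(g^d\,r^{d-2})$, which vanishes both as $r\to0$ and as $r\to+\infty$. Hence
\begin{equation}\label{eigen}
\ird{\nabla v\cdot A\,\nabla v}=\kappa\irdmu{v^2}\,.
\end{equation}

Taylor's formula gives
$0\le\mathsf R_d(X,Y)\le C\,(|X|^{d-2}\,|Y|^2+|Y|^d)$. For
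$0<|\varepsilon|\le1$, it follows that
\begin{equation}\label{dom}
0\le\varepsilon^{-2}\,\mathsf R_d(\nabla U,\varepsilon\,\nabla v)
\le C\,g^d\,\big(r^{-2}+r^{-d}\big)\in L^1(\R^d)\,.
\end{equation}
As $\varepsilon\to0$, the middle term tends to
$\frac12\,\nabla v\cdot A\,\nabla v$ for $x\ne0$. By dominated convergence,
\eqref{kappa} and \eqref{eigen},
\[
\alpha_d\ird{\mathsf H_d(x,\varepsilon\,\nabla v)}
=\frac{\varepsilon^2}2\irdmu{v^2}+o(\varepsilon^2)\,.
\]
Since $v$ is bounded and $\irdmu v=0$, the denominator of
$\mathcal Q_d[\varepsilon\,v]$ has the same expansion. This proves that
$\mathcal Q_d[\varepsilon\,v]\to1/\alpha_d$.

Finally we return to smooth, compactly supported functions. Fix
$\chi\in C_c^\infty(\R^d)$ equal to $1$ near the origin, and set
\[
v_k(x):=\big(\chi(x/k)-\chi(k\,x)\big)\,v(x)\,.
\]
The functions $v_k$ belong to $C_c^\infty(\R^d)$ and are uniformly bounded.
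Near any given $x\ne0$, they coincide with $v$ for large $k$. They also satisfy
$|\nabla v_k|\le C\,g/r$, so \eqref{dom} holds with $v_k$ in place of $v$. By
dominated convergence,
$\mathcal Q_d[\varepsilon\,v_k]\to\mathcal Q_d[\varepsilon\,v]$ as
$k\to+\infty$, for each small $\varepsilon\ne0$. Thus $\mathcal Q_d$ takes
values arbitrarily close to $1/\alpha_d$ on $C_c^\infty(\R^d)$. So $\alpha_d$
is optimal, and Theorem~\ref{main} is proved.
\end{proof}

We have not discussed the cases of equality. The natural function space for
\eqref{onofri} is identified in \cite{BCM}. Non-constant optimal functions,
whose existence was left open in \cite{DD}, are exhibited and classified in
\cite{BCFM}.

\begin{thebibliography}{99}\small

\bibitem{ABG} M.~Agueh, S.~Boroushaki and N.~Ghoussoub, \emph{A dual
Moser--Onofri inequality and its extensions to higher dimensional spheres},
Ann. Fac. Sci. Toulouse Math. (6) 26 (2017), 217--233.

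\bibitem{BCFM} N.~Borgia, S.~Cingolani, R.~Fi\~nana and G.~Mancini,
\emph{Extremals for singular Onofri type inequality in weighted Sobolev
spaces}, arXiv:2610.15195.

\bibitem{BCM} N.~Borgia, S.~Cingolani and G.~Mancini, \emph{On the equivalence
between an Onofri-type inequality by Del Pino--Dolbeault and the sharp
logarithmic Moser--Trudinger inequality}, arXiv:2408.04335.

\bibitem{CC} L.~Carleson and S.-Y.~A.~Chang, \emph{On the existence of an
extremal function for an inequality of J.~Moser}, Bull. Sci. Math. (2) 110
(1986), 113--127.

\bibitem{CL} W.~Chen and C.~Li, \emph{Classification of solutions of some
nonlinear elliptic equations}, Duke Math. J. 63 (1991), 615--622.

\bibitem{DD} M.~del Pino and J.~Dolbeault, \emph{The Euclidean Onofri
inequality in higher dimensions}, Int. Math. Res. Not. IMRN (2013), no.~15,
3600--3611; arXiv:1201.2162.

\bibitem{DEJ} J.~Dolbeault, M.~J.~Esteban and G.~Jankowiak, \emph{The
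Moser--Trudinger--Onofri inequality}, Chin. Ann. Math. Ser. B 36 (2015),
777--802.

\bibitem{FF} H.~Federer and W.~H.~Fleming, \emph{Normal and integral currents},
Ann. of Math. (2) 72 (1960), 458--520.

\bibitem{LL} N.~Lam and G.~Lu, \emph{Weighted Moser--Onofri--Beckner and
logarithmic Sobolev inequalities}, J. Geom. Anal. 28 (2018), 1687--1715.

\bibitem{LZ1} J.~Li and M.~Zhu, \emph{Sharp local embedding inequalities},
Comm. Pure Appl. Math. 59 (2006), 122--144.

\bibitem{LZ2} S.~Li and M.~Zhu, \emph{A sharp inequality and its applications},
arXiv:0710.4324.

\bibitem{Ma} V.~G.~Maz'ya, \emph{Classes of domains and imbedding theorems for
function spaces}, Soviet Math. Dokl. 1 (1960), 882--885.

\bibitem{Mo} J.~Moser, \emph{A sharp form of an inequality by N.~Trudinger},
Indiana Univ. Math. J. 20 (1971), 1077--1092.

\bibitem{On} E.~Onofri, \emph{On the positivity of the effective action in a
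theory of random surfaces}, Comm. Math. Phys. 86 (1982), 321--326.

\bibitem{Ta} G.~Talenti, \emph{Best constant in Sobolev inequality}, Ann. Mat.
Pura Appl. (4) 110 (1976), 353--372.

\end{thebibliography}
\end{document}
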